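\documentclass[aps,pre,reprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Equilibrium measurement of slip length and hydrodynamic wall position for interfaces of arbitrary structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the autocorrelation function of the force on a wall in linearized fluctuating hydrodynamics, allowing the fluid next to the wall to form a layer with arbitrary density, viscosity, friction and memory. We show that three coefficients of its expansion in the square root of the frequency give the viscosity, the slip length and the hydrodynamic wall position, the last two being exactly those defined by Couette and Poiseuille flows. This yields an equilibrium measurement method that needs no model of the interface. Besides the force on one wall, it uses the density profile and, for a viscoelastic fluid, one bulk relaxation time. We prove that its systematic error decreases exponentially with the time window and the channel width, on scales set by the layer, and that no method can converge faster than exponentially. Methods that assume a sharp wall are found to measure a different quantity, the Couette slip length at the Gibbs dividing surface.
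\end{abstract}

\maketitle

\section{Introduction}

The flow through a channel a few nanometers wide is controlled largely by what happens at its walls~\cite{BC}. The usual description is the partial slip boundary condition
\begin{equation}
v(z_w)=b\,\partial_z v(z_w),
\label{navier}
\end{equation}
where $v$ is the tangential velocity relative to the wall and $z$ is the normal coordinate. It contains two parameters, the slip length $b$ and the hydrodynamic wall position $z_w$. A Couette flow fixes only $b-z_w$. The standard non-equilibrium measurement therefore adds a Poiseuille flow and selects the pair $(b^*,z^*)$ that describes both~\cite{BB94,NS}.

Bocquet and Barrat (BB) proposed to obtain the slip length at equilibrium from
\begin{equation}
\gamma(t)=\frac{1}{Sk_BT}\int_0^t dt'\,\langle F(t')F(0)\rangle_{\rm eq},
\end{equation}
where $F$ is the tangential force on a wall of area $S$~\cite{BB94,BB13}. Their relation is $b\simeq\eta/\gamma(\tau_0)$, with $\eta$ the viscosity and $\tau_0$ the time of the first peak of $\gamma$. However, $\gamma(t)$ has no true plateau at the peak. It decays slowly to a value that depends on the channel width~\cite{PH}.

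Nakano and Sasa showed that linearized fluctuating hydrodynamics (LFH) describes this decay, and they obtained $b$ by a fit with $\eta$ as an input~\cite{NS19,NS}. Oga \textit{et al.} derived the correlation function for a friction coefficient with memory~\cite{Oga21}, and later gave a fit that needs neither the viscosity nor the width~\cite{Oga23}. Bui and Cox obtained a well-defined Green--Kubo formula for the effective friction of the whole channel~\cite{BuiCox}.

To extract a slip length, all of these works treat the interface as a plane with homogeneous fluid right up to it, and the position of that plane is a separate problem. It has been addressed with driven flows~\cite{Herrero,Omori} and with further equilibrium correlations~\cite{BB94,Chen,Camargo,HS}, and the spatially resolved response can also be sampled directly~\cite{Hoang}. Nakano and Sasa tried to locate the plane from the long-time limit of $\gamma(t)$. For a channel of width $20$ in molecular units they found a hydrodynamic width of $18.1\pm10.9$, and they left the question open~\cite{NS}.

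This paper has two aims. The first is to remove the assumption of a sharp interface. Let $K_\infty(s)$ be the Laplace transform of $d\gamma/dt$ for a wide channel, $\rho$ the bulk density, $\eta(s)$ the frequency-dependent bulk viscosity, and $q=\sqrt{\rho s/\eta}$. We show that for every interfacial layer in a general linear class,
\begin{equation}
K_\infty(s)=\sqrt{\rho s\eta(s)}\,\bigl[1-b_Gq+(b^*)^2q^2+O(q^3)\bigr],
\label{main}
\end{equation}
and $z^*=z_G+b^*-b_G$. Here $z_G$ is the Gibbs dividing surface and $b_G$ is the Couette slip length at that surface. The second aim is to turn this identity into a measurement from a finite time window, with a proven error bound.

The term linear in $q$ is known for quartz resonators, where slip acts as a negative mass~\cite{McHale04}. To our knowledge, the identification of the next term and the error bound are new. The work is analytical, and no simulation is reported.

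Section~\ref{sec:model} introduces the model, and Sec.~\ref{sec:neq} evaluates the non-equilibrium definition of $(b^*,z^*)$ for it. Section~\ref{sec:review} reviews the sharp-wall solution and states the problem. We derive Eq.~(\ref{main}) in Sec.~\ref{sec:explicit} and present the measurement method in Sec.~\ref{sec:method}. Section~\ref{sec:BB} returns to BB's relation and the other methods, and Sec.~\ref{sec:disc} discusses the scope of the results.

\section{Phenomenological description of confined fluids}
\label{sec:model}

\subsection{Model}

A fluid is confined between walls $A$ and $B$ at $z=0$ and $z=L$. We consider linear flows along $x$, write their time dependence as $e^{st}$, and give all forces per unit area. The fluid is divided into two layers of thickness $\delta$ and a bulk of width $H=L-2\delta$. The bulk obeys
\begin{equation}
\rho sv=\eta(s)\partial_z^2v+\rho g,
\label{bulk}
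\end{equation}
where $g$ is an applied force per unit mass. The function $\eta(s)$ is analytic near $s=0$ and positive for real $s\ge0$. We write
\begin{equation}
\eta=\eta(0),\qquad \nu=\eta/\rho,\qquad \tau_\eta=-\eta'(0)/\eta .
\end{equation}
For a Newtonian bulk, $\tau_\eta=0$.

Let $U$ be the velocity of wall $A$ and $f$ the force that it exerts on its layer. The layer couples to the bulk through the velocity $u=v(\delta)$ and the stress $\sigma=\eta(s)\partial_zv(\delta)$. Its velocity field is $U\one+w$, where $\one$ is the uniform flow of unit speed and $w$ belongs to a real Hilbert space $V$. The layer is specified by three bounded objects.
\begin{enumerate}
\item A mass form $M$, which is bilinear, symmetric and nonnegative on $V+\mathbb{R}\one$. The mass of the layer is $m=M(\one,\one)$.
\item A friction form $D_s$ on $V$, which is bilinear, symmetric, analytic near $s=0$, and coercive for real $s\ge0$.
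\item A nonzero linear functional $E$ on $V$, which gives the value at $z=\delta$, so that $u=U+E(w)$.
\end{enumerate}
The equation of motion and the total momentum balance are
\begin{align}
sM(U\one+w,\varphi)+D_s(w,\varphi)&=\sigma E(\varphi)+gM(\one,\varphi),
\label{eom}\\
sM(U\one+w,\one)&=f+\sigma+mg,
\label{balance}
\end{align}
for all $\varphi\in V$. The symmetry of $D_s$ is Onsager reciprocity. That $D_s$ acts only on the relative velocity $w$ is Galilean invariance. Layer $B$ is of the same kind but need not be identical.

A simple example is $M(w,\varphi)=\int_0^\delta\rho(z)w\varphi\,dz$ with
\begin{equation}
D_s(w,\varphi)=\lambda(s)w(0)\varphi(0)+\int_0^\delta\eta(z,s)w'\varphi'\,dz .
\label{local}
\end{equation}
The class also contains friction spread over the layer, nonlocal viscosity kernels, adsorbed films, and laterally structured layers that couple to the bulk through the averaged $u$ and $\sigma$. The sharp wall of Refs.~\cite{NS,Oga21,Oga23} is the case $V=\mathbb{R}$, $M=0$, $D_s(w,\varphi)=\lambda(s)w\varphi$.

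\subsection{Response of the layer}

The field $w$ can be eliminated exactly (Appendix~\ref{app:layer}). For $g=0$ the result is
\begin{equation}
U=r(s)f+\Theta(s)u,\qquad \sigma=-\Theta(s)f+s\mu(s)u .
\label{twoport}
\end{equation}
Relations of this two-port type are standard for shear waves in layered media~\cite{McHale00}. The three functions are analytic near $s=0$, and $r>0$, $\mu\ge0$ for real $s\ge0$. Moreover,
\begin{equation}
r(0)=R>0,\qquad \Theta(0)=1,\qquad \mu(0)=m .
\label{zero}
\end{equation}
A steady flow with $U=0$ satisfies
\begin{equation}
u=R\sigma+cg,\qquad c=mR+\Theta'(0).
\label{steady}
\end{equation}
The second equality links the response to a steady body force with the response to an accelerating wall. It is the reason why wall fluctuations carry information on Poiseuille flow.

\subsection{Force autocorrelation function}

At equilibrium $F(t)$ is a stationary process. We define
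\begin{equation}
K(s)=\frac{1}{Sk_BT}\int_0^\infty dt\,e^{-st}\langle F(t)F(0)\rangle_{\rm eq}.
\end{equation}
The thermal noise of LFH is fixed by the fluctuation-dissipation theorem, which here reads
\begin{equation}
K(s)=f/U\qquad(g=0,\ \text{wall $B$ at rest}).
\label{fdt}
\end{equation}
For a Hamiltonian fluid this is Kubo's linear response formula~\cite{Kubo}, provided the free energy does not change when the wall is shifted sideways. It was used in this form in Refs.~\cite{BB13,Oga21}. Equations~(\ref{bulk}) and (\ref{eom})--(\ref{balance}), together with Eq.~(\ref{fdt}), are our physical assumptions.

\section{Non-equilibrium definition of the slip length}
\label{sec:neq}

\subsection{Couette and Poiseuille flows}

We introduce the lengths $\ell=\eta R$ and $a=m/\rho$. The Gibbs dividing surface is $z_G=\delta-a$, and it is known from the equilibrium density profile.

In Couette flow the bulk profile is proportional to $z+b^c$, and Eq.~(\ref{steady}) gives $b^c=\ell-\delta$. The Couette slip length at $z_G$ is therefore
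\begin{equation}
b_G=b^c+z_G=\ell-a .
\end{equation}
In Poiseuille flow between two copies of wall $A$, the bulk profile is $(\rho g/2\eta)[z(L-z)+b^pL]$. Equation~(\ref{steady}) becomes
\begin{equation}
\delta(L-\delta)+b^pL=\ell(L-2\delta)+2\nu c .
\label{pois}
\end{equation}
Requiring Eq.~(\ref{navier}) for both extrapolated profiles gives the operational definition used in Ref.~\cite{NS},
\begin{equation}
(b^*)^2=(b^c)^2+L(b^c-b^p),\qquad z^*=b^*-b^c,
\end{equation}
with the nonnegative root. Substituting Eq.~(\ref{pois}), we find $(b^*)^2=\ell^2-2\nu c$, which does not depend on $L$. With Eq.~(\ref{steady}) and $\nu mR=a\ell$, this can be written as
\begin{align}
\Delta&\equiv b_G^2-(b^*)^2=a^2+2\nu\Theta'(0),
\label{Delta}\\
z^*&=z_G+b^*-b_G .
\label{zstar}
\end{align}
If $\Delta>b_G^2$, no plane describes both flows. The results below for $b_G$ and $\Delta$ still hold in that case, so the measurement detects it.

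\subsection{Location of the wall}

For the layer (\ref{local}), the steady profile at unit stress is $\chi(z)=1/\lambda(0)+\int_0^zdz'/\eta(z',0)$, and $c=\int_0^\delta\rho(z)\chi(z)dz$ by Appendix~\ref{app:layer}. With $m(z)=\int_0^z\rho(z')dz'$, an integration by parts gives
\begin{equation}
\Delta=a^2-2\nu\int_0^\delta\frac{m(z)}{\eta(z,0)}\,dz .
\label{Deltalocal}
\end{equation}
This does not depend on $\lambda$. Hence $z^*-z_G=-\Delta/(b^*+b_G)$ vanishes as $1/b^*$ for slippery walls of this type. The identification of the wall with the Gibbs surface~\cite{Herrero} is then asymptotically correct, and Eq.~(\ref{Deltalocal}) gives the correction.

It is not correct in general. Consider a film of mass $\rho a$ fixed to the wall, with slip length $b$ on its outer face. Then $c=0$, $b^*=b$ and $z^*-z_G=a$ for every $b$.

\section{Review of the sharp-wall solution}
\label{sec:review}

\subsection{Correlation function}

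For a Newtonian fluid between two identical sharp walls, Eq.~(\ref{fdt}) gives~\cite{Oga21}
\begin{equation}
K=\eta q\,\frac{(1+qb)e^{qH}+(1-qb)e^{-qH}}{(1+qb)^2e^{qH}-(1-qb)^2e^{-qH}} .
\label{sharp}
\end{equation}
The spectrum in Ref.~\cite{NS} consists of a finite part and a divergent part proportional to $\delta(0)$. The latter was dropped, with a justification only for $b\ll H$. Expanding $2Sk_BT\,{\rm Re}\,K(-i\omega)$ from Eq.~(\ref{sharp}) reproduces the finite part term by term. The fitting function of Ref.~\cite{NS} is thus the one required by Eq.~(\ref{fdt}) for every $b/H$.

For $H\to\infty$ and constant $b$, the inverse transform is~\cite{BB13,Oga23}
\begin{equation}
\gamma(t)=\frac{\eta}{b}\,e^{\nu t/b^2}{\rm erfc}\bigl(\sqrt{\nu t}/b\bigr).
\label{erfc}
\end{equation}

\subsection{Problem and strategy}

Equation~(\ref{erfc}) contains no wall position, and it does not hold once the layer has a structure. The long-time value of $\gamma(t)$ is reached only after the whole channel has relaxed. Two questions follow. (i) Does the part of $\gamma(t)$ that is independent of $L$ determine both $b^*$ and $z^*$ when the layer is unknown? (ii) How long must $\gamma(t)$ be followed?

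We answer (i) by expanding the exact solution in $\sqrt s$. We answer (ii) by showing that $\sqrt s/K_\infty(s)$ is analytic in $\sqrt s$ in a disk whose radius is set by the layer. It can then be extrapolated from rapidly decaying exponential windows.

\section{Explicit form of the force autocorrelation function}
\label{sec:explicit}

\subsection{Exact solution}

Let $s>0$, $Z=\sqrt{\rho s\eta(s)}$ and $\kappa=\sqrt{\rho s/\eta(s)}$. By Eq.~(\ref{twoport}), layer $B$ on a wall at rest loads the bulk with the impedance $Y_B=\Theta_B^2/r_B+s\mu_B\ge0$. Solving Eq.~(\ref{bulk}) gives $\sigma=-Yu$ at $z=\delta$, with
\begin{equation}
Y=Z\,\frac{Y_B+Z\tanh\kappa H}{Z+Y_B\tanh\kappa H}.
\end{equation}
Equation~(\ref{twoport}) then gives $u=\Theta f/(Y+s\mu)$, and so
\begin{equation}
\frac{1}{K(s)}=r(s)+\frac{\Theta(s)^2}{Y+s\mu(s)} .
\label{exact}
\end{equation}
The wide-channel limit $K_\infty$ is obtained by setting $Y=Z$.

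For every $Y_B\ge0$ we have $\tanh\kappa H\le Y/Z\le\coth\kappa H$. Since $r$ and $\mu$ are nonnegative, it follows that
\begin{equation}
\tanh\kappa H\le K/K_\infty\le\coth\kappa H .
\label{size}
\end{equation}
This bound holds for any two walls, even when their slip lengths far exceed $H$.

\subsection{Expansion in the square root of the frequency}

Put $s=\nu q^2$. From Eq.~(\ref{zero}) and $Z=\eta q[1+O(q^2)]$,
\begin{gather*}
Zr=\ell q+O(q^3),\qquad s\mu/Z=aq+O(q^3),\\
\Theta^2=1+2\nu\Theta'(0)q^2+O(q^4).
\end{gather*}
Equation~(\ref{exact}) therefore gives
\begin{align}
\frac{Z}{K_\infty}&=Zr+\frac{\Theta^2}{1+s\mu/Z}\nonumber\\
&=1+(\ell-a)q+[a^2+2\nu\Theta'(0)]q^2+O(q^3)\nonumber\\
&=1+b_Gq+\Delta q^2+O(q^3),
\label{expansion}
\end{align}
where the last line uses Eq.~(\ref{Delta}). The reciprocal of this series is Eq.~(\ref{main}). Together with Eq.~(\ref{zstar}), it answers question (i).

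The memory of the layer, for example $r'(0)$, first appears at order $q^3$. Up to order $q^2$ the layer enters only through two numbers that are defined by steady flows. In this respect Eq.~(\ref{expansion}) resembles the effective-range expansion of scattering theory~\cite{Bethe}.

\subsection{Response time of the layer}

We call $\tau$ a response time, and $\xi=\sqrt{\nu\tau}$ the associated length, if $r$, $\Theta$, $\mu$ and $\sqrt{\eta(s)}$ are analytic on the complex disk $|s|\le1/\tau$ and satisfy there
\begin{equation}
\begin{gathered}
|r|\le2R,\qquad |\Theta|^2\le2,\qquad |\mu|\le\rho\xi/4,\\
\bigl|\sqrt{\eta(s)/\eta}-1\bigr|\le1/4 .
\end{gathered}
\label{tau}
\end{equation}
By Eq.~(\ref{zero}) and continuity, every sufficiently large $\tau$ qualifies.

A large slip length does not by itself require a large $\tau$. In the layer (\ref{local}), the friction $\lambda(s)$ acts in series with the rest. Thus $r=1/\lambda(s)+r_0(s)$, where $r_0$, $\Theta$ and $\mu$ do not involve $\lambda$. A single $\tau$ then serves for every amplitude of $\lambda(s)$, and hence for arbitrarily large $b^*$.

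With $p=\sqrt{s\tau}=q\xi$, we define
\begin{equation}
\Phi(p)=\frac{\sqrt{\rho\eta s}}{K_\infty(s)}
=\frac{\eta r}{\xi}\,p+\frac{\Theta^2}{\sqrt{\eta(s)/\eta}+p\mu/(\rho\xi)} .
\end{equation}
For $|p|\le1$ the last denominator has modulus at least $1/2$. Hence $\Phi$ is analytic on this disk, and
\begin{equation}
|\Phi(p)|\le\mathcal B\equiv4+2\ell/\xi .
\label{B}
\end{equation}
By Eq.~(\ref{expansion}), its first Taylor coefficients are
\begin{equation}
\phi_0=1,\qquad \phi_1=\frac{b_G}{\xi},\qquad \phi_2=\frac{\Delta+\nu\tau_\eta/2}{\xi^2}.
\label{coeff}
\end{equation}

\section{New equilibrium measurement method}
\label{sec:method}

\subsection{Procedure}

We work with the mean square impulse on the wall, in the manner of Helfand~\cite{Helfand}:
\begin{equation}
W(t)=\frac{1}{2Sk_BT}\Bigl\langle\Bigl[\int_0^tF(t')dt'\Bigr]^2\Bigr\rangle_{\rm eq}=\int_0^t\gamma(t')dt' .
\end{equation}
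Given a response time $\tau$, a window $t$ and an integer $n$, the procedure is as follows.
\begin{enumerate}
\item Measure $W$ on $[0,t]$. Obtain $\rho$ and $z_G$ from the density profile.
\item For $j=1,\dots,n$, set $p_j=(n+j-1)/6n$ and $s_j=p_j^2/\tau$, and compute
\begin{equation}
\hat K_j=s_j^2\int_0^te^{-s_jt'}W(t')dt' .
\end{equation}
\item Find the polynomial $P(p)=\sum_kP_kp^k$ of degree at most $n-1$ with $P(p_j)=\sqrt{\rho s_j}/\hat K_j$.
\item If $\eta$ is not known, use $\eta=P_0^{-2}$. Set
\begin{gather*}
\hat b_G=\xi\sqrt\eta\,P_1,\qquad \hat\Delta=\xi^2\sqrt\eta\,P_2-\nu\tau_\eta/2,\\
\hat b^*=(\hat b_G^2-\hat\Delta)^{1/2},\qquad \hat z^*=z_G+\hat b^*-\hat b_G .
\end{gather*}
\end{enumerate}
The constant $\tau_\eta$ is a property of the bulk fluid and is the same for all walls.

When $\eta$ is known, the lowest-order use of Eq.~(\ref{coeff}) is graphical. One has
\begin{equation}
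\frac{\eta}{K_\infty(\nu q^2)}-\frac1q=b_G+\Bigl(\Delta+\frac{\nu\tau_\eta}{2}\Bigr)q+O(q^2),
\label{line}
\end{equation}
so the intercept gives $b_G$ and the slope gives $\Delta$. By Cauchy's estimate, the remainder is at most $\mathcal B\xi^3q^2/(1-q\xi)$ for $q\xi<1$.

\subsection{Error bound}

Let the measured $W$ have relative error at most $\epsilon_W$ on $[0,t]$. With $x=t/36\tau$, define
\begin{align}
\epsilon&=2\Bigl[\epsilon_W+\Bigl(3+x+\frac{x^2}{2}\Bigr)e^{-x}+\frac{2}{e^{4H/15\xi}-1}\Bigr],
\label{eps}\\
\vartheta&=(1+6n)^2\bigl(2^{-n}+8^{n-1}\epsilon\bigr).
\end{align}
Appendix~\ref{app:error} proves the following two statements for every model of Sec.~\ref{sec:model} that satisfies Eq.~(\ref{tau}).

\textit{(a) If $\epsilon\le1$, then}
\begin{equation}
\bigl|\sqrt\eta\,P_k-\phi_k\bigr|\le\mathcal B\vartheta\qquad(k=0,1,2).
\label{boundA}
\end{equation}

\textit{(b) If in addition $\eta$ is known, $\ell\ge4\xi$ and $\vartheta\le1/48$, then}
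\begin{equation}
|\hat b^*/b^*-1|\le7\vartheta,\qquad |\hat z^*-z^*|\le6\xi\vartheta .
\label{boundB}
\end{equation}

For $\epsilon\le1/16$, choose $n=\lfloor\log_{16}(1/\epsilon)\rfloor$. Then $8^{n-1}\epsilon\le2^{-n}/8$ and $2^{-n}\le2\epsilon^{1/4}$, so that
\begin{equation}
\vartheta\le\tfrac94(1+6n)^2\epsilon^{1/4}.
\end{equation}
For exact data, $\vartheta$ is thus bounded by $e^{-t/144\tau}+e^{-H/15\xi}$ up to polynomial factors in $t/\tau$ and $H/\xi$. This answers question (ii). Although $\gamma(t)$ has a power-law tail, the estimates converge exponentially. The window need not reach the slip time $b^2/\nu$ or the relaxation time of the channel.

For given $\tau$, the bounds (\ref{boundB}) do not grow with the slip length or the width. In the late-time method, by contrast, a relative error $\epsilon_W$ in $\gamma(\infty)$ produces an error of order $\epsilon_W(H+2b)$ in the wall position.

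Statement (a) also covers the remaining cases. If $\eta$ is taken from $P_0$, the convergence is still exponential, but the constants grow with $\ell/\xi$. If $\ell<4\xi$, then $\mathcal B<12$, and for known $\eta$ the errors of $b_G$ and $\Delta$ are below $12\xi\vartheta$ and $12\xi^2\vartheta$.

\subsection{Limit on the rate of convergence}

Exponential convergence is the best possible. Fix $t$ and $\tau$, and take a Newtonian bulk. Compare two sharp walls with
\begin{equation}
\lambda_1(s)=\lambda_0,\qquad \lambda_2(s)=\lambda_0\bigl(1+\tfrac14e^{-t/\tau}e^{-st}\bigr).
\end{equation}
Both are passive, since ${\rm Re}\,\lambda_i>0$ for ${\rm Re}\,s\ge0$. Both satisfy Eq.~(\ref{tau}), because $|\lambda_2/\lambda_0-1|\le1/4$ on the disk.

The extra friction in $\lambda_2$ acts after a delay $t$. The two walls therefore respond identically until time $t$, and by Eq.~(\ref{fdt}) they have the same $W$ on $[0,t]$. Their slip lengths differ by the factor $1+e^{-t/\tau}/4$. Any estimate based on this window has a relative error of at least $e^{-t/\tau}/12$ for one of them.

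\section{BB's relation revisited}
\label{sec:BB}

\subsection{Offset of BB's relation}

We first consider the sharp-wall solution (\ref{erfc}). The hazard function of the normal distribution is convex~\cite{Sampford}. After a rescaling, this says that $1/[e^{y^2}{\rm erfc}(y)]$ is convex. It equals $1$ at $y=0$, and its slope rises from $2/\sqrt\pi$ at $y=0$ to $\sqrt\pi$ at infinity. Therefore
\begin{equation}
\frac{2}{\sqrt\pi}\sqrt{\nu t}\le\frac{\eta}{\gamma(t)}-b\le\sqrt{\pi\nu t}
\label{BBbound}
\end{equation}
for all $b$ and $t$, and both constants are sharp. Whenever Eq.~(\ref{erfc}) holds at the peak, BB's relation overestimates $b$ by a length of order $\sqrt{\nu\tau_0}$, whatever the value of $b$.

The values published in Ref.~\cite{NS} for the first wall, $\eta=1.76$, mean density $0.75$ and $\tau_0\simeq0.3$, put this offset between about $0.95$ and $1.5$ molecular diameters. The differences reported there between BB's value and the fitted one are $0.98$, $1.1$ and $1.1$, for slip lengths from about $8$ to $107$.

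For an arbitrary layer, Eq.~(\ref{line}) gives $\eta/K_\infty=b_G+1/q+O(q)$. An exponentially windowed Green--Kubo integral thus returns the Couette slip length at the plane $z_G+1/q$, one viscous penetration depth inside the fluid.

\subsection{Other equilibrium methods}

If the wide-channel sharp-wall formula is solved for the friction, Eq.~(\ref{expansion}) shows that the result is
\begin{equation}
\frac{1}{\lambda_{\rm app}(s)}\equiv\frac1{K_\infty}-\frac1Z=\frac{b_G+\Delta q+O(q^2)}{\eta}.
\end{equation}
In the wide-channel, low-frequency limit, the formulas of Refs.~\cite{NS,Oga21,Oga23} therefore measure $b_G$, which differs from $b^*$ by $z^*-z_G$. Moreover, $\lambda_{\rm app}$ has a branch point at $s=0$ when $\Delta\ne0$. No sharp wall with exponentially decaying memory reproduces such a layer, wherever it is placed.

The late-time methods can be evaluated as well. Take identical walls, and let $h=L-2z_G$. Let $\lambda_{\rm eff}$ be the force on one wall divided by the mass-averaged velocity in Poiseuille flow. Up to normalization, this is the effective friction of Ref.~\cite{BuiCox}. Appendix~\ref{app:late} gives
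\begin{align}
\frac{\eta}{K(0)}&=h+2b_G,
\label{PH}\\
\frac{\eta}{\lambda_{\rm eff}}&=\frac h6+b_G+\frac{2\Delta}{h}+\frac{c_0}{h^2},
\label{eff}
\end{align}
where $K(0)$ is the long-time value of $\gamma$ and $c_0$ does not depend on $h$. Both relations are exact.

The first extends the result of Petravic and Harrowell~\cite{PH} to arbitrary layers. It does not contain $\Delta$, so the long-time value of $\gamma$ cannot separate $z^*$ from $z_G$. The second shows that the sharp-wall reading of $\lambda_{\rm eff}$ has a finite-size error $2\Delta/h$ at leading order. Neither contains $\tau_\eta$. Applied at two widths, they determine $\eta$, $b_G$, $\Delta$ and $c_0$, which provides an independent check of Sec.~\ref{sec:method}.

\section{Discussions}
\label{sec:disc}

We have shown that the force autocorrelation of one wall, with the density profile and the bulk constant $\tau_\eta$, determines both parameters of the partial slip boundary condition. The values are those of the non-equilibrium definition, and no constitutive law has to be chosen near the wall. They can be recovered from a window set by the response time of the layer, with exponentially small systematic error.

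These results are exact within the linear model of Sec.~\ref{sec:model}, which we have not derived from Newton's equations. The model takes the bulk viscosity to be local in space. A wavenumber dependence would enter at the same order as $\Delta$ and would require a correction like that for $\tau_\eta$. The model also omits mode-coupling effects, which give nonanalytic corrections to the viscosity and the slip length~\cite{Wolynes}. It cannot account for the difference of about $15$ diameters between the equilibrium and non-equilibrium slip lengths of the most slippery wall in Ref.~\cite{NS}, since that would require $z^*-z_G$ to be equally large.

The error bound needs a valid $\tau$ in advance, and Sec.~\ref{sec:method} shows that some information of this kind is unavoidable. For a heavy adsorbed film, $\tau$ includes the time $mR$ and grows with the slip length. Our constants are worst-case values. They establish the rate and the dependence on $b$ and $L$, but they are too conservative to serve as error bars at realistic noise levels.

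A simulation should therefore begin with the straight line (\ref{line}). The clearest test would be a wall carrying an adsorbed film, for which we predict that $z^*$ and $z_G$ remain a finite distance apart. Whether $\Delta$ can be resolved at moderate cost remains to be tested.

\appendix

\section{Derivation of Eqs.~(\ref{twoport})--(\ref{steady})}
\label{app:layer}

Let $A_s=sM+D_s$ on $V$. By the Lax--Milgram theorem, $A_s$ is invertible for real $s\ge0$. Its inverse is analytic near $s=0$, because $A_s$ is analytic and $A_0$ is invertible. Define $\chi,\psi\in V$ by
\begin{equation}
A_s(\chi,\varphi)=E(\varphi),\qquad A_s(\psi,\varphi)=M(\one,\varphi)
\end{equation}
for all $\varphi$, and set
\begin{equation}
R_s=E(\chi),\qquad c_s=E(\psi),\qquad d_s=M(\one,\psi).
\end{equation}
The symmetry of $A_s$ gives
\begin{equation}
c_s=A_s(\chi,\psi)=M(\one,\chi).
\label{recip}
\end{equation}

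Equation~(\ref{eom}) has the solution $w=\sigma\chi+(g-sU)\psi$. At $s=0$ and $U=0$ this gives $u=R\sigma+cg$, where $R$ and $c$ are the values of $R_s$ and $c_s$ at $s=0$.

Now let $g=0$, $\alpha=1-sc_s$ and $\beta=m-sd_s$. Using $u=U+E(w)$ with Eqs.~(\ref{balance}) and (\ref{recip}), we find
\begin{equation}
u=\alpha U+R_s\sigma,\qquad f=-\alpha\sigma+s\beta U .
\end{equation}
Solving for $U$ and $\sigma$ yields Eq.~(\ref{twoport}) with
\begin{equation}
(r,\Theta,\mu)=\frac{(R_s,\alpha,\beta)}{\alpha^2+s\beta R_s}.
\label{rtm}
\end{equation}
The denominator equals $1$ at $s=0$. Analyticity and Eq.~(\ref{zero}) follow, and differentiation gives $\Theta'(0)=c-mR$.

For real $s\ge0$ we have $R_s=A_s(\chi,\chi)>0$. For $s>0$,
\begin{equation}
s\beta=\min_{w\in V}\bigl[sM(\one+w,\one+w)+D_s(w,w)\bigr]\ge0,
\end{equation}
with the minimum at $w=-s\psi$. If $\beta=0$, coercivity forces $\psi=0$ and hence $\alpha=1$. The denominator in Eq.~(\ref{rtm}) is therefore positive, and $r>0$, $\mu\ge0$.

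\section{Proof of Eqs.~(\ref{boundA}) and (\ref{boundB})}
\label{app:error}

\subsection{Error in the data}

Since $F$ is stationary, there is a nonnegative measure $\Sigma$ such that
\begin{equation}
W(t)=\int\frac{1-\cos\omega t}{\omega^2}\,d\Sigma,\qquad K(s)=\int\frac{s\,d\Sigma}{s^2+\omega^2}.
\end{equation}
In particular, $K(s)=s^2\int_0^\infty e^{-st}W(t)dt$. The inequality $(1-\cos\omega t)(1+s^2/\omega^2)\le2+s^2t^2/2$ gives
\begin{equation}
0\le W(t)\le(2+s^2t^2/2)K(s)/s .
\end{equation}
Integrating over times beyond $t$, we see that truncation lowers $K(s)$ by a fraction at most $(3+st+s^2t^2/2)e^{-st}$. This bound decreases with $st$, and $s_jt\ge x$ because $p_j\ge1/6$.

By Eq.~(\ref{tau}), $\kappa\ge4p_j/5\xi\ge2/15\xi$ at every node. Equation~(\ref{size}) then bounds $|K/K_\infty-1|$ by $2/(e^{4H/15\xi}-1)$. The measurement error contributes a relative error at most $\epsilon_W$, because the weight $e^{-st}$ is positive.

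These three relative errors sum to at most $\epsilon/2\le1/2$. Hence
\begin{equation}
|K_\infty(s_j)/\hat K_j-1|\le\epsilon .
\end{equation}
By Eq.~(\ref{B}), $\sqrt\eta\,P(p_j)$ differs from $\Phi(p_j)$ by at most $\mathcal B\epsilon$.

\subsection{Extrapolation}

We balance the interpolation error against the amplification of the data error, as is usual in extrapolating analytic functions~\cite{DT}. Let $Q$ be the polynomial that interpolates the exact values $\Phi(p_j)$, and let $\Omega(p)=\prod_j(p-p_j)$. Hermite's formula is
\begin{equation}
\Phi(p)-Q(p)=\frac{1}{2\pi i}\oint_{|\zeta|=1}\frac{\Omega(p)\,\Phi(\zeta)}{\Omega(\zeta)\,(\zeta-p)}\,d\zeta .
\end{equation}
On the contour, $|\Omega(\zeta)|\ge\prod_j(1-p_j)$. The Taylor coefficients in $p$ of $\Omega(p)/(\zeta-p)$ are bounded in modulus by those of $(1-p)^{-1}\prod_j(p_j+p)$. The $k$th of these is at most
\begin{equation}
\Bigl(1+\sum_jp_j^{-1}\Bigr)^k\prod_jp_j\le(1+6n)^k\prod_jp_j .
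\end{equation}
Since $p_j<1/3$, we have $p_j/(1-p_j)<1/2$. The $k$th coefficient of $\Phi-Q$ is therefore at most $\mathcal B(1+6n)^k2^{-n}$.

The Lagrange polynomials are $\Lambda_j(p)=\Lambda_j(0)\prod_{i\ne j}(1-p/p_i)$. Their $k$th coefficients are at most $(6n)^k|\Lambda_j(0)|$, where
\begin{equation}
|\Lambda_j(0)|=\frac{(2n-1)!}{(n-1)!\,(n+j-1)\,(j-1)!\,(n-j)!}.
\end{equation}
Using $n+j-1\ge n$ and the binomial theorem,
\begin{equation}
\sum_j|\Lambda_j(0)|\le\binom{2n-1}{n}2^{n-1}\le8^{n-1}.
\end{equation}
The $k$th coefficient of $\sqrt\eta\,P-Q$ is thus at most $\mathcal B\epsilon(6n)^k8^{n-1}$. Adding the two contributions proves Eq.~(\ref{boundA}).

\subsection{Slip length and wall position}

For $\ell\ge4\xi$ we have $\mathcal B\le3\ell/\xi$, so Eq.~(\ref{boundA}) gives
\begin{equation}
|\hat b_G-b_G|\le3\ell\vartheta,\qquad |\hat\Delta-\Delta|\le3\ell\xi\vartheta .
\end{equation}
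Equation~(\ref{tau}) implies $a\le\xi/4$ and, by Cauchy's estimate, $|\Theta'(0)|\le\sqrt2\,\tau$. Hence $b_G\ge15\ell/16$ and $|\Delta|\le3\xi^2\le3\ell\xi/4$.

Consider the segment from $(b_G,\Delta)$ to $(\hat b_G,\hat\Delta)$. For $\vartheta\le1/48$, its points satisfy $b_G\ge7\ell/8$ and $|\Delta|\le\ell\xi\le\ell^2/4$, and so $b^*\ge0.7\ell$. The function $J=b^*-b_G$ then obeys
\begin{equation}
\Bigl|\frac{\partial J}{\partial\Delta}\Bigr|=\frac1{2b^*}\le\frac1\ell,\qquad
\Bigl|\frac{\partial J}{\partial b_G}\Bigr|=\frac{|\Delta|}{b^*(b^*+b_G)}\le\frac\xi\ell .
\end{equation}
It follows that $|\hat z^*-z^*|\le6\xi\vartheta$. Finally,
\begin{equation}
|\hat b^*-b^*|\le3\ell\vartheta+6\xi\vartheta\le4.5\,\ell\vartheta\le7b^*\vartheta .
\end{equation}

\section{Derivation of Eqs.~(\ref{PH}) and (\ref{eff})}
\label{app:late}

Let the two identical walls move with equal ($+$) or opposite ($-$) velocities. Equation~(\ref{exact}) gives the impedances $K_\pm$, with
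\begin{equation}
Y_+=Z\tanh(\kappa H/2),\qquad Y_-=Z\coth(\kappa H/2),
\end{equation}
and $K=(K_++K_-)/2$ by superposition. As $s\to0$, $K_+\to0$ and $Y_-\to2\eta/H$. Thus $\eta/K(0)=2\ell+H$. Since $h=H+2a$, this is Eq.~(\ref{PH}).

For equal velocities, the momentum of the fluid is $2f/s$ and its mass is $\rho h$. Its mean velocity therefore lags behind the walls by $U-2f/(\rho hs)$. In the frame of the walls, the limit $s\to0$ is a Poiseuille flow, so
\begin{equation}
\frac1{\lambda_{\rm eff}}=\lim_{s\to0}\Bigl[\frac1{K_+}-\frac{2}{\rho hs}\Bigr].
\end{equation}
We insert the expansion
\begin{equation}
Y_++s\mu=\frac{\rho hs}{2}-\Bigl[\frac{\rho^2H^3}{24\eta}-\mu'(0)\Bigr]s^2+O(s^3)
\end{equation}
into Eq.~(\ref{exact}) and obtain
\begin{equation}
\frac{\eta}{\lambda_{\rm eff}}=\ell+\frac{4\nu\Theta'(0)}{h}+\frac{(h-2a)^3}{6h^2}-\frac{4\nu\mu'(0)}{\rho h^2}.
\end{equation}
Expanding the cube and using Eq.~(\ref{Delta}) gives Eq.~(\ref{eff}), with $c_0=-4a^3/3-4\nu\mu'(0)/\rho$.

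\end{document}
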